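\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}

\title{A short proof of the inverse limit theorem\\ for transverse measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bestvina and Rasmussen showed that the cone of transverse measures to a geodesic lamination, on an infinite type hyperbolic surface of the first kind, is an inverse limit of finite-dimensional cones. We give a short proof. The measure of any compact open set of leaves in the universal cover can be read off exactly from one of the finite-dimensional cones. This gives a formula for the inverse map, and shows that the two topologies are defined by the same linear functions.
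\end{abstract}

\section{Introduction}

A geodesic lamination on an infinite type surface may carry no non-zero transverse measure, or so many that they form the cone on an arbitrary metrizable Choquet simplex. Bestvina and Rasmussen \cite{BR} derived these facts from their main theorem, which computes the cone of transverse measures from an exhaustion of the surface. The purpose of this note is to give a simpler proof of that theorem.

Let $X=\H^2/G$ be a complete hyperbolic surface of infinite type, without boundary and of the \emph{first kind}: the limit set of $G$ is the whole circle. Let $\Lambda$ be a geodesic lamination on $X$. A \emph{transversal} is a compact smooth embedded arc, transverse to the leaves, whose endpoints miss $\Lambda$. A \emph{transverse measure} $\mu$ puts a finite Borel measure $\mu_\tau$ on $\tau\cap\Lambda$ for each transversal $\tau$, compatibly with restriction and with sliding transversals along the leaves. These form a cone $\M(\Lambda)$. Its \emph{weak${}^*$ topology} is generated by the functions $\mu\mapsto\int f\,d\mu_\tau$ with $f$ continuous.

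Choose any exhaustion $X_1\subset X_2\subset\ldots$ of $X$ by connected finite area subsurfaces bounded by closed geodesics. Such exhaustions exist by \cite[Proposition 3.1]{BS}. An arc of a leaf is \emph{proper} in $X_n$ if it crosses the interior of $X_n$ and each of its ends lies on $\partial X_n$ or goes out a cusp. The proper arcs are disjoint and essential, so they fall into finitely many homotopy classes $\ell^n_1,\ldots,\ell^n_{r(n)}$, where endpoints may move in $\partial X_n$. Write $\mu(\ell_i^n)$ for the total transverse mass of the arcs in $\ell_i^n$. Let $\Gamma_n$ be the union of the compact minimal sub-laminations of $\Lambda$ in the interior of $X_n$. The \emph{cone of weights} $C_n$ and the map $\Psi_n:\M(\Lambda)\to C_n$ are
\[
C_n=\R_+^{r(n)}\times\M(\Gamma_n),\qquad
\Psi_n(\mu)=\big((\mu(\ell_i^n))_i,\ \mu|\Gamma_n\big),
\]
where $\R_+=[0,\infty)$. It is classical that $\M(\Gamma_n)$, and hence $C_n$, is finite-dimensional (see \cite[Section 1.9.1]{Cal}). Let $a_{ij}$ be the number of times an arc of $\ell_j^{n+1}$ passes through $X_n$ in the class $\ell_i^n$. The \emph{transition map} $\pi_n:C_{n+1}\to C_n$ is
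\begin{equation}\label{eq:transition}
\pi_n(b,\nu)=(b',\nu|\Gamma_n),\qquad b'_i=\sum_j a_{ij}b_j+\nu(\ell_i^n).
\end{equation}
Denote the inverse limit of this system by $\W(\Lambda)$.

\begin{thma}[{Bestvina--Rasmussen \cite[Theorem 4.2]{BR}}]\label{main}
The map $\Psi=(\Psi_1,\Psi_2,\ldots)$ is a linear homeomorphism from $\M(\Lambda)$ onto $\W(\Lambda)$.
\end{thma}

The proof in \cite{BR} passes through a second inverse system, formed by the cones $\M(\Lambda\cap X_n)$. Surjectivity and continuity of $\Psi^{-1}$ come from a properness argument, using the Banach--Alaoglu Theorem and inverse limits of compact spaces. Injectivity is the longest step. It rests on an analysis of how each homotopy class of arcs meets the lifts of a given transversal.

We replace these steps with one observation. In the universal cover, each class $\ell_i^n$ lifts to a family of \emph{strips} of leaves, whose diameters tend to zero uniformly as $n\to\infty$. So for a compact open set $K$ of leaves and for large $n$, every strip lies inside $K$ or misses it. The measure with prescribed weights $(b,\nu)\in C_n$ must then satisfy
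\[
\mu(K)=\nu(K)+\sum_{\text{strips }S\subset K}b(S),
\]
and this finite sum defines $\Psi^{-1}$. The argument also dispenses with the convention in \cite{BR} that $\partial X_n$ is transverse to $\Lambda$.

Several ingredients have earlier sources. Strips, and the fact that a large subsurface separates two given geodesics, appear in \cite[Section 4.3]{BR}. An inverse defined by limits of approximate measures is outlined without proof in \cite[Section 4.4]{BR}. Treating transverse measures as invariant measures on a space of geodesics is the viewpoint of Bonahon's currents \cite{Bon}, and \v{S}ari\'c \cite{Sar} uses it to obtain train track coordinates on infinite type surfaces. Our last step is modeled on the description of invariant measures on a Bratteli diagram by their values on cylinder sets \cite[Theorem 2.9]{BKMS}. No result of \cite{BR} is used below.

\paragraph{Structure of the paper.}
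Section \ref{sec:leaves} translates transverse measures into functions on compact open sets of leaves. Section \ref{sec:strips} introduces strips and contains the geometry. Section \ref{sec:limit} proves Theorem \ref{main}.

\section{Measures on the space of leaves}\label{sec:leaves}

We quote two general theorems about laminations.

\begin{thm}[{\cite[Theorem 1.1]{Sar}}]\label{thm:nowhere}
On an infinite type hyperbolic surface of the first kind, every geodesic lamination is nowhere dense.
\end{thm}

\begin{thm}[{\cite[Theorem I.4.2.8]{CEG}}]\label{thm:finite}
A compact geodesic lamination on a finite area hyperbolic surface with geodesic boundary has finitely many minimal sub-laminations. The accumulation set of any ray in a leaf is one of them.
\end{thm}

Use the disk model of $\H^2$, with its center $o$ lying over $X_1$. Let $\L$ be the set of leaves of the lifted lamination $\widetilde\Lambda$, metrized by the Euclidean Hausdorff distance between their pairs of endpoints. It is a closed $G$-invariant subset of the space of geodesics. Let $\K$ be the ring of compact open subsets of $\L$. The following dictionary is standard.

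\begin{lem}\label{lem:dictionary}
The ring $\K$ is a basis for the topology of $\L$. Transverse measures correspond to $G$-invariant locally finite Borel measures on $\L$, and these correspond by restriction to $G$-invariant finitely additive functions $\K\to\R_+$. The weak${}^*$ topology is generated by the functions $\mu\mapsto\mu(K)$, $K\in\K$.
\end{lem}

\begin{proof}
Call a lifted transversal \emph{short} if it meets each leaf at most once. By Theorem \ref{thm:nowhere}, $\Lambda$ contains no transverse arc, so every lifted transversal can be cut into short ones. If $\tau$ is short, the set $B_\tau$ of leaves meeting it is homeomorphic to the compact totally disconnected set $\tau\cap\widetilde\Lambda$. It is open because the endpoints of $\tau$ miss $\widetilde\Lambda$. The sets $B_\tau$ cover $\L$, so $\K$ is a basis.

A transverse measure amounts to a $G$-equivariant choice of finite measures on the sets $B_\tau$ which agree on overlaps. This is the first correspondence. For the second, a finitely additive function on $\K$ is countably additive, since a compact set has no infinite partition into non-empty open sets. By Carath\'eodory's theorem it extends uniquely to a Borel measure, and uniqueness preserves invariance. The last claim holds because locally constant functions are uniformly dense among continuous functions on $B_\tau$, and each $K\in\K$ is a finite disjoint union of clopen subsets of sets $B_\tau$.
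\end{proof}

By Theorem \ref{thm:finite}, $\Gamma_n$ is a compact sub-lamination. We regard elements of $\M(\Gamma_n)$ as measures on $\L$ concentrated on the leaves over $\Gamma_n$.

\section{Strips and trapped leaves}\label{sec:strips}

Give the cusps of $X$ their standard disjoint closed neighborhoods, each modeled on $\{\operatorname{Im}z\geq2\}$ modulo $z\mapsto z+1$. A simple complete geodesic meeting such a neighborhood runs straight out the cusp, since a semicircle reaching this height crosses its translate. Deleting the interiors of these neighborhoods from $X_n$ leaves a compact surface $N_n$.

Let $Y_n$ be the component of the pre-image of $X_n$ which contains $o$. Let $G_n$ be its stabilizer, and let $\widetilde N_n\subset Y_n$ be the part over $N_n$. A disk about $o$ is connected and projects into $X_n$ for large $n$. Hence:
\begin{equation}\label{eq:exhaust}
\text{each compact subset of $\H^2$ lies in the interior of $Y_n$ for all large $n$.}
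\end{equation}
In particular, each $g\in G$ lies in $G_n$ for all large $n$.

An \emph{exit} of $Y_n$ is either an open interval of the circle cut off from $Y_n$ by one of its boundary lines, or a parabolic fixed point of $G_n$. The exits correspond to the half-planes and horoballs making up $\H^2\setminus\widetilde N_n$, and they have disjoint closures. Since $\widetilde N_n\subset\widetilde N_{n+1}$, each exit of $Y_{n+1}$ is contained in an exit of $Y_n$.

\begin{defn}
Let $\L_n\subset\L$ be the open set of leaves meeting the interior of $Y_n$. For distinct exits $I,J$, let $S(I,J)\subset\L_n$ be the set of leaves with one endpoint in $I$ and the other in $J$. If non-empty, this set is an \emph{$n$-strip}. The leaves of $\L_n$ which lie in no $n$-strip are \emph{trapped}, and they form a set $T_n$.
\end{defn}

When a leaf of $\L_n$ meets $\partial\widetilde N_n$, it crosses transversely into a half-plane or horoball and stays there. So a leaf in a strip meets $\widetilde N_n$ in a compact segment, while a trapped leaf contains a ray in the interior of $\widetilde N_n$.

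Two proper arcs of $X_n$ are homotopic exactly when they have lifts joining the same exits. Thus the classes $\ell_i^n$ are the $G_n$-orbits of $n$-strips. A strip has trivial stabilizer in $G_n$: an element preserving it fixes the midpoint of the common perpendicular between the two corresponding components of $\partial\widetilde N_n$. Therefore a strip $S$ of class $\ell_i^n$ contains exactly one lift of each arc of that class, and $\mu(\ell_i^n)=\mu(S)$.

\begin{lem}\label{lem:open}
Every $n$-strip is compact and open, and $T_n$ is open.
\end{lem}

\begin{proof}
Let $S=S(I,J)$ be a strip. Ending in an open interval is an open condition on leaves. So is ending at a parabolic fixed point, as this is equivalent to entering its open horoball. Hence $S$ is open.

Suppose that $I$ is an interval, cut off by the line $c$. If some leaf ended at an endpoint of $c$, its translates under the stabilizer of $c$ would accumulate on $c$. Then $c$ would be a leaf, although the leaves of $S$ cross it. The same applies to $J$. So $S$ consists of all leaves joining the disjoint compact sets $\overline I$ and $\overline J$, and it is compact.

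On each strip, the length of the segment in $\widetilde N_n$ is a continuous function. There are finitely many orbits of strips, so these lengths have a common bound $R$. Any leaf close enough to a trapped leaf contains a segment longer than $R$ in the interior of $\widetilde N_n$, and is therefore trapped.
\end{proof}

The leaves of $\L_n$ over $\Gamma_n$ are trapped. The converse holds up to measure zero.

\begin{lem}\label{lem:null}
If $\mu\in\M(\Lambda)$, then $\mu$-almost every leaf of $T_n$ lies over $\Gamma_n$.
\end{lem}

\begin{proof}
The product of $\mu$ with arc length defines a locally finite measure on the unit vectors tangent to $\Lambda$, invariant under the geodesic flow. Let $E$ be the set of such vectors whose forward rays stay in $N_n$. It is compact and forward invariant, so almost every $v\in E$ is recurrent by the Poincar\'e Recurrence Theorem.

The leaf through a recurrent $v\in E$ lies in the accumulation set of its own forward ray, and hence in $N_n$. Apply Theorem \ref{thm:finite} to the union of the leaves contained in $N_n$. It shows that this accumulation set is a minimal sub-lamination, which is either part of $\Gamma_n$ or a component of $\partial X_n$. Each leaf of $T_n$ contains a ray of vectors lying over $E$, and no such leaf lies over $\partial X_n$. The lemma follows from Fubini's theorem.
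\end{proof}

We come to the observation on which the proof rests.

\begin{defn}
A set $K\in\K$ is \emph{$n$-adapted} if $K\subset\L_n$ and $K$ contains every $n$-strip that it meets.
\end{defn}

\begin{lem}\label{lem:adapted}
\leavevmode
\begin{enumerate}
\item[(a)] An $(n+1)$-strip which meets $\L_n$ is contained in an $n$-strip. Hence $n$-adapted sets are $(n+1)$-adapted.
\item[(b)] Every $K\in\K$ is $n$-adapted for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The two exits defining the $(n+1)$-strip are contained in exits $I,J$ of $Y_n$. If $I=J$, the strip misses $\L_n$. Otherwise it lies in $S(I,J)$.

(b) By \eqref{eq:exhaust}, the increasing open sets $\L_n$ cover $\L$, so eventually they contain $K$. Since $K$ is compact and open, there is $\delta>0$ such that every leaf within $\delta$ of $K$ belongs to $K$. By \eqref{eq:exhaust} again, for large $n$ the boundary lines of $Y_n$ are so far from $o$ that every exit has diameter less than $\delta$. Then every $n$-strip has diameter less than $\delta$, and is contained in $K$ if it meets $K$.
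\end{proof}

\section{$\M(\Lambda)$ as a limit of cones of weights}\label{sec:limit}

\subsection{The weight of an adapted set}

By Lemma \ref{lem:open}, the $n$-strips together with $T_n$ partition $\L_n$ into open sets. So an $n$-adapted set $K$ is the disjoint union of finitely many $n$-strips and a compact open subset of $T_n$. Given $w=(b,\nu)\in C_n$, put $b(S)=b_i$ for each strip $S$ of class $\ell_i^n$, and define
\[
w[K]=\nu(K)+\sum_{n\text{-strips }S\subset K}b(S).
\]
As a function of the $n$-adapted set $K$, this is finitely additive and $G_n$-invariant.

\begin{lem}\label{lem:weights}
With $K$ ranging over the $n$-adapted sets:
\begin{enumerate}
\item[(i)] $\Psi_n(\mu)[K]=\mu(K)$ for all $\mu\in\M(\Lambda)$;
\item[(ii)] $(\pi_nw)[K]=w[K]$ for all $w\in C_{n+1}$;
\item[(iii)] the functions $w\mapsto w[K]$ separate the points of $C_n$ and generate its topology.
\end{enumerate}
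\end{lem}

\begin{proof}
By additivity, it is enough to consider the cases where $K$ is an $n$-strip $S$ or $K\subset T_n$. For $w=(b,\nu)\in C_n$, the definition reads $w[S]=b(S)$ in the first case and $w[K]=\nu(K)$ in the second.

(i) For a strip this is the definition of $\Psi_n$. For $K\subset T_n$ it is Lemma \ref{lem:null}.

(ii) Write $w=(b,\nu)\in C_{n+1}$. Let $S$ be an $n$-strip of class $\ell_i^n$, and let $\alpha$ be an arc of $\ell_j^{n+1}$. Each passage of $\alpha$ through $X_n$ in the class $\ell_i^n$ has exactly one lift in $S$, and each $(n+1)$-strip of class $\ell_j^{n+1}$ contains exactly one lift of $\alpha$. By Lemma \ref{lem:adapted}(a), $S$ therefore contains exactly $a_{ij}$ strips of class $\ell_j^{n+1}$. So $w[S]=\sum_ja_{ij}b_j+\nu(S)$, which is $(\pi_nw)[S]$ by \eqref{eq:transition}.

If $K\subset T_n$, then $K$ contains no $(n+1)$-strip, again by Lemma \ref{lem:adapted}(a). So $w[K]=\nu(K)$. This equals $(\nu|\Gamma_n)(K)=(\pi_nw)[K]$, by Lemma \ref{lem:null} applied to $\nu$.

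(iii) The strips give the coordinates $b_i$. Every leaf over $\Gamma_n$ has a $G$-translate in the open set $T_n$. Hence each compact open set of leaves over $\Gamma_n$ is a finite disjoint union of translates of pieces, each consisting of the leaves over $\Gamma_n$ in some compact open $K\subset T_n$. By Lemma \ref{lem:dictionary} applied to $\Gamma_n$, the values $\nu(K)$ for such $K$ determine $\nu$ and generate the topology of $\M(\Gamma_n)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
The maps $\Psi_n$ are linear, and Lemma \ref{lem:weights} gives $\pi_n\circ\Psi_{n+1}=\Psi_n$. So $\Psi$ is a linear map into $\W(\Lambda)$. We write down its inverse. For $w=(w_n)_{n\geq1}\in\W(\Lambda)$ and $K\in\K$, set
\begin{equation}\label{eq:inverse}
\mu_w(K)=w_n[K]\qquad\text{for any $n$ such that $K$ is $n$-adapted.}
\end{equation}
Such an $n$ exists by Lemma \ref{lem:adapted}(b). The value does not depend on $n$, by Lemmas \ref{lem:adapted}(a) and \ref{lem:weights}(ii).

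The function $\mu_w$ is finitely additive, because any two members of $\K$ are $n$-adapted for a common $n$. It is $G$-invariant, because any $g\in G$ lies in $G_n$ for large $n$. By Lemma \ref{lem:dictionary}, it is a transverse measure.

Lemma \ref{lem:weights}(i) gives $\mu_{\Psi(\mu)}=\mu$. It also gives $\Psi_n(\mu_w)[K]=w_n[K]$ for every $n$-adapted $K$, so that $\Psi(\mu_w)=w$ by Lemma \ref{lem:weights}(iii). Thus $\Psi$ is a bijection.

Finally, the topology of $\M(\Lambda)$ is generated by the functions $\mu\mapsto\mu(K)$ with $K\in\K$. By Lemma \ref{lem:weights}(iii), the topology of $\W(\Lambda)$ is generated by the functions $w\mapsto w_n[K]$ with $n\geq1$ and $K$ an $n$-adapted set. By \eqref{eq:inverse}, the bijection identifies these two families of functions. Hence it is a homeomorphism.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS}
A.~Basmajian and D.~\v{S}ari\'c, \emph{Geodesically complete hyperbolic structures}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019). arXiv:1508.02280.

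\bibitem{BR}
M.~Bestvina and A.~J.~Rasmussen, \emph{Transverse measures to infinite type laminations}, Comment. Math. Helv. \textbf{99} (2024), 717--767. Numbering follows arXiv:2209.00164.

\bibitem{BKMS}
S.~Bezuglyi, J.~Kwiatkowski, K.~Medynets and B.~Solomyak, \emph{Invariant measures on stationary Bratteli diagrams}, Ergodic Theory Dynam. Systems \textbf{30} (2010). arXiv:0812.1088.

\bibitem{Bon}
F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{Cal}
D.~Calegari, \emph{Foliations and the geometry of 3-manifolds}, Oxford University Press, 2007.

\bibitem{CEG}
R.~D.~Canary, D.~B.~A.~Epstein and P.~L.~Green, \emph{Notes on notes of Thurston}, in: Fundamentals of hyperbolic geometry: selected expositions, London Math. Soc. Lecture Note Ser. \textbf{328}, Cambridge University Press, 2006.

\bibitem{Sar}
D.~\v{S}ari\'c, \emph{Train tracks and measured laminations on infinite surfaces}, Trans. Amer. Math. Soc. \textbf{374} (2021). arXiv:1902.03437.

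\end{thebibliography}

\end{document}
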